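\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}

\title{The Optimal Ratio for Sliding-Window $k$-Center\\ in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-center problem asks for $k$ points that cover a data set with the smallest possible radius. We determine how well it can be approximated over \emph{sliding windows} in general metric spaces. The best known ratio was $6+\epsilon$, against a lower bound of $4$ that was matched for $k=2$ [Cohen-Addad, Schwiegelshohn, Sohler, ICALP'16]. We give a deterministic $(4+\epsilon)$-approximation for every $k$. It uses $O(k^2\epsilon^{-1}\log\Delta)$ words, where $\Delta$ is the aspect ratio, and the same ratio extends to $k$-center with outliers. In \emph{expiration streams}, where each point has its own expiration time, we improve the ratio from $O(k)$ to $6+\epsilon$ in the same space, and we reach $4+\epsilon$ for every fixed $k$. Finally, we show that beating $4$ needs polynomial space however the algorithm encodes its memory.

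Like the work of Jiang, Peng and Wang on metric Max-Cut, we go from insertion-only streams to sliding windows, here with a new form of smoothness that is certified by a small set of points. The lower bound uses their counting argument for random point identifiers.
\end{abstract}

\section{Introduction}

Among clustering objectives, $k$-center is one of the best understood, both offline~\cite{Gon85,HS86} and in insertion-only streams~\cite{CCFM04,MK08,Guha09}. We study it in streams whose points expire. The input is a point set $P$ in a metric space $(V,\dist)$, and the task is to choose $C\subseteq P$ with $|C|\le k$ so that
\[
  \cost(P,C):=\max_{p\in P}\ \min_{c\in C}\ \dist(p,c)
\]
is small. In the sliding-window model~\cite{DGIM02}, $P$ consists of the last $w$ points of a stream. The algorithm must report centers after every arrival, using space much smaller than $w$.

Cohen-Addad, Schwiegelshohn and Sohler~\cite{CSS16} gave a $(6+\epsilon)$-approximation that stores $O(k\epsilon^{-1}\log\Delta)$ points, where $\Delta$ is the aspect ratio. For $k=2$ they achieved $4+\epsilon$, and proved that any ratio below $4$ requires storing $\Omega(w^{1/3})$ points. Better ratios were later obtained in doubling metrics, with space exponential in the dimension~\cite{PPP20,dBMZ21}. To our knowledge, $6+\epsilon$ has remained the best ratio in general metrics for every $k\ge3$. This leaves the question of whether the true threshold is $4$, or whether it grows once there are more than two centers.

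\subsection{Our Results}

We show that the threshold is $4$ for every $k\ge2$. We consider two models. (1)~\emph{Sliding-window streams}: the active points are the last $w$ arrivals. (2)~\emph{Expiration streams}~\cite{BCH25}: each point $p$ arrives with an expiration time $e(p)$, and is active from its arrival through time $e(p)$. The second model contains the first, and allows points to expire in any order. Distances are accessed as in~\cite{JPW25}.

\begin{definition}[Distance Oracle Model]\label{def:model}
The stream presents points by their identifiers (IDs). Given the IDs of two points that have already arrived, an oracle returns their distance, and on any other input it returns $\bot$. Only the algorithm's own memory counts as space. A word holds an ID, a distance or a time stamp.
\end{definition}

\paragraph{Sliding-Window Algorithms.}
Our main result closes the gap between $4$ and $6$.

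\begin{theorem}[Informal; see Theorems~\ref{thm:sw} and~\ref{thm:out}]\label{thm:intro_sw}
For every $k$, there is a deterministic $(4+\epsilon)$-approximation for sliding-window $k$-center that uses $O(k^2\epsilon^{-1}\log\Delta)$ words. If $z$ outliers may be left uncovered, the same ratio is achieved with $\poly(k,z)\cdot\epsilon^{-1}\log\Delta$ words.
\end{theorem}

The number of words does not depend on $w$, and $w$ may be chosen at query time. The space is a factor $k$ larger than in~\cite{CSS16}. We do not know whether this is necessary, but the factor drops to $O(1/\delta)$ if $(1+\delta)k$ centers are allowed (Remark~\ref{rem:bi}). For outliers, the ratio improves on the larger constant of~\cite{PPP22}, whose space is linear in $k+z$. It equals the ratio $4+\epsilon$ obtained in~\cite{MK08} for insertion-only streams.

\paragraph{Algorithms for Expiration Streams.}
Blank et al.~\cite{BCH25} introduced this model and gave an $O(k)$-approximation with $O(k^2\epsilon^{-1}\log\Delta)$ words. We remove the dependence of the ratio on $k$.

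\begin{theorem}[Informal; see Theorem~\ref{thm:exp}]
In expiration streams, $k$-center has a deterministic $(6+\epsilon)$-approximation using $O(k^2\epsilon^{-1}\log\Delta)$ words, and a deterministic $(4+\epsilon)$-approximation using $(2k)^{O(k)}\epsilon^{-1}\log\Delta$ words.
\end{theorem}

We leave open whether ratio $4+\epsilon$ is possible here with space polynomial in $k$.

\paragraph{Lower Bound.}
The lower bound of~\cite{CSS16} counts explicitly stored points. We prove it for arbitrary memory contents, so that our ratio is optimal in the model of Definition~\ref{def:model}. The threshold $4$ and the exponent $1/3$ are due to~\cite{CSS16}.

\begin{theorem}[Informal; see Theorem~\ref{thm:lb}]
For every $k\ge2$, a randomized sliding-window algorithm for $k$-center with ratio below $4$ needs $\Omega(w^{1/3}\log w)$ bits, even if it may try polynomially many guessed IDs.
\end{theorem}

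\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Model & Ratio & Words, divided by $\epsilon^{-1}\log\Delta$ & Reference\\
\midrule
Sliding window & $6+\epsilon$ & $O(k)$ & \cite{CSS16}\\
Sliding window, $k=2$ & $4+\epsilon$ & $O(1)$ & \cite{CSS16}\\
Sliding window & $4+\epsilon$ & $O(k^2)$ & Theorem~\ref{thm:sw}\\
\midrule
Expiration & $O(k)$ & $O(k^2)$ & \cite{BCH25}\\
Expiration & $6+\epsilon$ & $O(k^2)$ & Theorem~\ref{thm:exp}\\
Expiration & $4+\epsilon$ & $(2k)^{O(k)}$ & Theorem~\ref{thm:exp}\\
\bottomrule
\end{tabular}
\caption{Algorithms for $k$-center in general metrics.}
\end{table}

\subsection{Technical Overview}

\subsubsection{Upper Bounds}

Jiang, Peng and Wang~\cite{JPW25} obtain a sliding-window algorithm for metric Max-Cut from an insertion-only algorithm and a smoothness bound, through smooth histograms~\cite{BO10}. A copy of the insertion-only algorithm runs from each of a few checkpoints. When two copies report nearly the same value, the checkpoints between them are deleted. Max-Cut itself is not smooth, so they first add a tiny multiple of the number of points. They then show by the triangle inequality that the older points are negligible next to the newer ones, \emph{whatever arrives later}.

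For $k$-center, that repair does not give smoothness. Take $k=2$ and the stream $0,1,1,\dots,1$ on the line. The optimum is $0$ with or without the first point, and the two cardinalities are almost equal. Once the point $2$ arrives, the optimum is positive with the first point and $0$ without it. We establish a similar conclusion directly, and store a witness for it.

\paragraph{Smoothness with a Witness.}
Fix a scale $\rho\approx2\OPT$, and call a set \emph{separated} if its pairwise distances exceed $\rho$. A separated subset of the window has at most $k$ points. For ratio $4$, it thus suffices to find one that is within distance $2\rho$ of the whole window. The insertion-only algorithm is the greedy net, which achieves distance $\rho$.

The algorithm of~\cite{CSS16} pays three steps of length $\rho$: from a forgotten point to a possibly expired net point, from there to an active representative, and from there to a center. The last step arises because representatives may be close to each other and must be thinned out. We avoid it by deleting a checkpoint only when the older net is within $\rho$ of a set of newer points that is \emph{already separated}. We call this set a \emph{guard}. Whatever arrives later, the entire guard can be put into the solution and then extended greedily.

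The key lemma says that a guard exists once there are $2k+4$ checkpoints. We sweep the nets from newest to oldest while growing a separated set. At each step the set either covers the next net, and is a guard, or gains a point from that net. The second outcome can occur only $k+1$ times.

\paragraph{Arbitrary Expirations.}
Now a new point may expire between two old checkpoints, where it is too late to start a net. We pass such points to a recursive copy whose solutions must contain the guard. Guards grow with the depth, so the depth is at most $k+1$. For polynomial space we instead keep a stack of summaries. Their longest-lived points form a separated set, which bounds the height of the stack by $k$.

\subsubsection{Lower Bounds}

As in~\cite{JPW25}, we put a random key in every ID. A counting argument shows that an algorithm with $M$ words can later name only about $M$ of the points it has seen. As in~\cite{CSS16}, the hard instance hides a far point in a forgotten part of the stream. We do so by changing only distances that the algorithm is unlikely to query.

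\subsection{Related Work}

Offline, $k$-center has a $2$-approximation~\cite{Gon85,HS86}, and Charikar et al.~\cite{CKMN01} gave a greedy algorithm for the version with outliers. In insertion-only streams, the ratio $8$ of~\cite{CCFM04} was improved to $2+\epsilon$~\cite{MK08,Guha09}. For Euclidean minimum enclosing balls, it was recently shown that sliding windows and insertion-only streams have the same approximation threshold~\cite{MEB26}.

The $k$-median and $k$-means objectives are also not smooth. Braverman et al.~\cite{BLLM16} handled this by keeping extra clustering information in the histogram, an idea that our guards share. Near-optimal sliding-window coresets for these objectives appear in~\cite{WZZ23}.

\section{Preliminaries}

Write $[m]:=\{1,\dots,m\}$. The stream is $p_1,p_2,\dots$, and $n$ is the number of arrivals so far. Different stream items count as different points, even if they are at distance $0$. All nonzero distances between stream points lie in $[1,\Delta]$ for a known $\Delta\ge2$, and $\epsilon\in(0,1)$. We set $\dist(p,\emptyset):=\infty$. A set $C$ \emph{$r$-covers} $Y$ if $\dist(y,C)\le r$ for all $y\in Y$.

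The number of permitted outliers is $z$, and $z=0$ unless stated otherwise. Let $\OPT(P)$ be the infimum of all $r$ such that some $k$ points of $V$ $r$-cover all but at most $z$ points of $P$. An \emph{$\alpha$-approximate solution} is a set of at most $k$ points \emph{of $P$} that does so with radius $\alpha\OPT(P)$. Thus our algorithms output active points and compete with centers anywhere in $V$. Our lower bound holds even if the optimum must also use active points.

\begin{definition}[Decider]
A set $P$ is \emph{$\rho$-feasible} if, after removing at most $z$ points, it can be partitioned into at most $k$ parts of diameter at most $\rho$. A \emph{$c$-decider} at scale $\rho$ is a streaming algorithm that answers a query on the active set $P$ in one of two ways. It either returns at most $k$ points of $P$ that $c\rho$-cover all but at most $z$ points of $P$, or it \emph{rejects}. It may reject only if $P$ is not $\rho$-feasible.
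\end{definition}

The following reduction is standard (see~\cite{HS86,CSS16}).

\begin{lemma}\label{lem:scales}
For a constant $c\ge1$, running $c$-deciders at $O(\epsilon^{-1}\log\Delta)$ scales gives a $(2c+\epsilon)$-approximate solution.
\end{lemma}
\begin{proof}
Let $\eta:=\epsilon/(2c)$. Use the scales $0$ and $(1+\eta)^j$ for $0\le j\le\lceil\log_{1+\eta}\Delta\rceil$, and return the answer of the smallest scale that does not reject. Let $\rho^*$ be the least value for which $P$ is $\rho^*$-feasible. Then $\rho^*\le2\OPT(P)$ and $\rho^*\in\{0\}\cup[1,\Delta]$. Some scale lies in $[\rho^*,(1+\eta)\rho^*]$, and it does not reject. So the radius is at most $c(1+\eta)\rho^*\le(2c+\epsilon)\OPT(P)$.
\end{proof}

In Sections~\ref{sec:sw} and~\ref{sec:exp} the scale $\rho\ge0$ is fixed. A set is \emph{separated} if its pairwise distances are greater than $\rho$. A separated set is \emph{full} if it has $k+z+1$ points. The separated sets that we store are never larger than this.

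\begin{fact}\label{fact:full}
If $P$ has a full subset, then $P$ is not $\rho$-feasible.
\end{fact}
\begin{proof}
At least $k+1$ points of the subset are not removed, and no two of them can share a part.
\end{proof}

\section{Algorithms for Sliding-Window Streams}\label{sec:sw}

This section proves our main theorem. The extension to outliers is in Section~\ref{sec:out}.

\begin{theorem}\label{thm:sw}
There is a deterministic streaming algorithm that, after any number $n$ of arrivals and for any $t\in[n]$, reports a $(4+\epsilon)$-approximate $k$-center solution for $\{p_t,\dots,p_n\}$. It uses $O(k^2\epsilon^{-1}\log\Delta)$ words, and $O(k^3\epsilon^{-1}\log\Delta)$ time per update or query.
\end{theorem}

\subsection{Some Tools}

For a separated set $S$ and a sequence $Y$, the \emph{greedy extension} $\Ext(S,Y)$ is computed as follows. Start from $S$ and scan $Y$. Add a point whenever the current set is not full and the point is farther than $\rho$ from it. A set $Y$ is scanned in any order. The next fact follows directly from the definition.

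\begin{fact}\label{fact:ext}
The set $\Ext(S,Y)$ is separated and satisfies $S\subseteq\Ext(S,Y)\subseteq S\cup Y$. It is full or it $\rho$-covers $Y$.
\end{fact}

\begin{definition}[Guard]\label{def:guard}
Let $0\le s<s'\le n$. A \emph{guard} for $(s,s')$ is a separated set $G\subseteq\{p_{s'},\dots,p_n\}$ of at most $k+1$ points that is full or $2\rho$-covers $\{p_t: s<t<s'\}$.
\end{definition}

A guard remains a guard when more points arrive.

\subsection{The Algorithm}

Algorithm~\ref{alg:sw} keeps checkpoints $s_1<\dots<s_b=n$, together with the sentinel $s_0:=0$. Initially $b=0$. For each $i\in[b]$ it stores a \emph{net} $N_i$ and a set $G_i$, subject to two invariants.
\begin{itemize}
\item[(I1)] $N_i=\Ext(\emptyset,(p_{s_i},\dots,p_n))$.
\item[(I2)] $G_i$ is a guard for $(s_{i-1},s_i)$.
\end{itemize}

\begin{algorithm}[ht]
\caption{A $2$-decider at scale $\rho$ for sliding windows.}\label{alg:sw}
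\DontPrintSemicolon
\SetKwProg{On}{on}{:}{}
\On{arrival of $p_n$}{
  $N_i\gets\Ext(N_i,(p_n))$ for every $i\in[b]$\;
  $b\gets b+1$, \ $s_b\gets n$, \ $N_b\gets\{p_n\}$, \ $G_b\gets\emptyset$\;
  \If{$b=2k+4$}{
    find $j\ge2$ and a guard $S$ for $(s_{j-2},s_j)$ by Lemma~\ref{lem:key}\;
    $G_j\gets S$\;
    delete $(s_{j-1},N_{j-1},G_{j-1})$, renumber, and decrease $b$ by one\;
  }
}
\On{query $t$}{
  let $i$ satisfy $s_{i-1}<t\le s_i$, and let $C\gets\Ext(G_i,N_i)$\;
  \leIf{$N_i$ or $C$ is full}{reject}{\KwRet $C$}
}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:sw}}

The following key lemma plays the role of the smoothness bound. We prove it in Section~\ref{sec:key}, after deducing the theorem.

\begin{lemma}[Smoothness with a Witness]\label{lem:key}
Suppose that $b=2k+4$ and (I1) holds. From the nets alone, one can find in time $O(k^3)$ an index $j\in\{2,\dots,b\}$ and a guard for $(s_{j-2},s_j)$.
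\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
Invariant (I1) holds by construction. A new checkpoint has $s_{b-1}=n-1$ and $s_b=n$, so $\emptyset$ is a guard for it. When checkpoint $j-1$ is deleted, the only new consecutive pair is $(s_{j-2},s_j)$, and it receives a guard. Hence (I2) holds.

Consider a query $t$, and let $W:=\{p_t,\dots,p_n\}$. Since $t\le s_i$, the sets $G_i$, $N_i$ and $C$ are subsets of $W$. So a rejection is correct by Fact~\ref{fact:full}.

Suppose the algorithm returns $C$. Then $|C|\le k$, and none of $N_i$, $C$ and $G_i\subseteq C$ is full. Take $p_u\in W$.
\begin{itemize}
\item If $u<s_i$, then $s_{i-1}<u<s_i$, and (I2) gives $\dist(p_u,C)\le\dist(p_u,G_i)\le2\rho$.
\item If $u\ge s_i$, then $p_u$ is within $\rho$ of $N_i$, and $C$ $\rho$-covers $N_i$, both by Fact~\ref{fact:ext}. Hence $\dist(p_u,C)\le2\rho$.
\end{itemize}
Thus Algorithm~\ref{alg:sw} is a $2$-decider. It stores at most $2k+4$ checkpoints, each with at most $2(k+1)$ points. Apart from Lemma~\ref{lem:key}, each operation takes time $O(k^2)$. The theorem follows from Lemma~\ref{lem:scales}.
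\end{proof}

\subsection{Proof of Key Lemma~\ref{lem:key}}\label{sec:key}

\begin{proof}
We distinguish two cases.

\paragraph{Case I: $N_j$ is full for some $j\ge2$.}
Since $N_j\subseteq\{p_{s_j},\dots,p_n\}$, it is a guard for $(s_{j-2},s_j)$.

\paragraph{Case II: none of $N_2,\dots,N_b$ is full.}
Start with $S:=\emptyset$ and $j:=b$, and run the following \emph{sweep}.
\begin{quote}
If $S$ is full, stop. Otherwise, if $S$ $\rho$-covers $N_{j-2}$, stop. Otherwise, add to $S$ a point of $N_{j-2}$ that is farther than $\rho$ from $S$, decrease $j$ by $2$, and repeat.
\end{quote}
At the start of every round, $S$ is separated, $S\subseteq\{p_{s_j},\dots,p_n\}$, and $j=2k+4-2|S|$. In particular $j\ge2$ always, and $j\ge4$ whenever $S$ is not full. So the sweep is well defined, and it stops after at most $k+1$ additions. Each round takes time $O(k^2)$.

If the sweep stops with $S$ full, then $S$ is a guard for $(s_{j-2},s_j)$. Otherwise $S$ $\rho$-covers $N_{j-2}$, where $j-2\ge2$. This net is not full, so it $\rho$-covers $\{p_{s_{j-2}},\dots,p_n\}$. By the triangle inequality $S$ $2\rho$-covers these points, and again $S$ is a guard for $(s_{j-2},s_j)$.
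\end{proof}

\begin{remark}[Fewer Checkpoints with Extra Centers]\label{rem:bi}
If $k+u$ centers may be returned, where $0\le u\le k$, then $O(k^2/(u+1))$ words per scale suffice. With each net point $a$, store the latest arrival $r(a)$ within distance $\rho$ of $a$. Stop the sweep when $S$ is full or at most $u$ points of $N_{j-2}$ are farther than $\rho$ from $S$. In the latter case, save their points $r(a)$ alongside $S$. In every other round set $S\gets\Ext(S,N_{j-2})$. Since $N_{j-2}$ is separated, this adds at least $u+1$ points or makes $S$ full. So $2\lceil(k+1)/(u+1)\rceil+2$ checkpoints are enough.

A query also returns the saved points of its interval that lie in the window. If a window point $p$ of that interval is not $2\rho$-covered by $S$, then it is within $\rho$ of an uncovered net point $a$. The saved point $r(a)$ is no older than $p$ and is within $2\rho$ of it.
\end{remark}

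\subsection{Extension to Outliers}\label{sec:out}

\begin{theorem}\label{thm:out}
For $k$-center with $z$ outliers, a $(4+\epsilon)$-approximate solution for any suffix of the stream can be reported deterministically using $O((z+1)^2(k+z)^2\epsilon^{-1}\log\Delta)$ words. Each update or query takes time $\poly(k,z)\cdot\epsilon^{-1}\log\Delta$.
\end{theorem}

A guard or a net may now contain outliers. We therefore keep $z+1$ disjoint versions of each, so that one version contains none. We also need the greedy algorithm of~\cite{CKMN01}, in the form used in~\cite{MK08}, and we include its proof.

\begin{lemma}[\cite{CKMN01,MK08}]\label{lem:greedy}
Let $O_1,\dots,O_m$ be disjoint, possibly empty, subsets of a finite set $U$, each of diameter at most $\rho$. Repeat the following $m$ times, or until no point remains: choose a remaining point that has the most remaining points within distance $\rho$, and delete all points within distance $2\rho$ of it. Then at least $\sum_i|O_i|$ points are deleted.
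\end{lemma}
\begin{proof}
We may assume that all $m$ steps are made. Let $B_\ell$ be the set of remaining points within $\rho$ of the point chosen in step $\ell$. We match each step to a set $O_i$ that is still unmatched. If $B_\ell$ meets an unmatched set, match that set. It is entirely deleted by the end of the step. Otherwise, match any unmatched set, and call its points that remain at the start of the step \emph{lost}. By the greedy choice there are at most $|B_\ell|$ of them.

Every point of $\bigcup_iO_i$ that is not lost is deleted. The sets $B_\ell$ from steps of the second kind are disjoint and are deleted too. If such a $B_\ell$ contains a point of some $O_i$, then $O_i$ was matched earlier and the point survived that step, so the point is lost. Hence these sets $B_\ell$ supply at least one further deleted point for each lost point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
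We modify Algorithm~\ref{alg:sw}. Recall that a full set now has $k+z+1$ points.

\paragraph{Nets and Guards.}
The net $N_i$ consists of disjoint separated layers $N_i^0,\dots,N_i^z$. Each point from $p_{s_i}$ on joins the first layer from which it is farther than $\rho$, and is dropped if there is no such layer. Once a layer is full, we call $N_i$ full and stop updating it. If $N_i$ is not full, then every dropped point is within $\rho$ of every layer. Moreover, every point from $p_{s_i}$ on is within $\rho$ of a point of $N_i^0$ that arrived no later.

A guard for $(s,s')$ again consists of points from $p_{s'}$ on. It is either one full set, or $z+1$ disjoint separated sets $G^0,\dots,G^z$, none of them full, each of which $2\rho$-covers $\{p_t:s<t<s'\}$. A new checkpoint gets $z+1$ empty sets.

\paragraph{The Sweep.}
We delete a checkpoint when $b=2(z+1)(k+z)+4$. If $N_j$ is full for some $j\ge2$, its full layer is a guard for $(s_{j-2},s_j)$. Otherwise, for $j\ge4$ let $A_j$ be the set of points of $N_{j-2}^0$ that arrived before time $s_j$. This set $\rho$-covers $\{p_t:s_{j-2}\le t<s_j\}$.

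Start with empty sets $S^0,\dots,S^z$ and $j:=b$. Stop if some $S^\ell$ is full, or else if every $S^\ell$ $\rho$-covers $A_j$. Otherwise, add to some $S^\ell$ a point of $A_j$ farther than $\rho$ from it, decrease $j$ by $2$, and repeat. While no set is full, at most $(z+1)(k+z)$ points have been added, so $j\ge4$. Different rounds draw from disjoint time ranges, so the sets stay disjoint. They contain only points from $p_{s_j}$ on. Hence the sweep ends with a guard for $(s_{j-2},s_j)$.

\paragraph{Queries.}
Let $s_{i-1}<t\le s_i$ and $W:=\{p_t,\dots,p_n\}$. Reject if $N_i$ or the guard is full. Otherwise try every pair $(\ell,\ell')$ for which $C_0:=\Ext(G_i^\ell,N_i^{\ell'})$ has at most $k$ points. Let $U$ be the set of points in the layers of $N_i$ that are farther than $2\rho$ from $C_0$. Run Lemma~\ref{lem:greedy} on $U$ with $m=k-|C_0|$. If at most $z$ points remain, return $C_0$ together with the chosen points. Reject if no pair succeeds.

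A returned set lies in $W$ and has at most $k$ points. It $2\rho$-covers the points of $W$ before $p_{s_i}$ through $G_i^\ell$, and the dropped points through $N_i^{\ell'}$. It also $2\rho$-covers all but at most $z$ points of the layers.

Conversely, suppose $W$ is $\rho$-feasible, and fix the removed points and the partition. No subset of $W$ is full. By disjointness, some $G_i^\ell$ and some $N_i^{\ell'}$ contain no removed point. For this pair, the points of $C_0$ lie in $|C_0|\le k$ different parts, and $C_0$ $\rho$-covers these parts. So all but at most $z$ points of $U$ lie in the other $k-|C_0|$ parts, and the pair succeeds by Lemma~\ref{lem:greedy}.

We have obtained a $2$-decider with $O((z+1)(k+z))$ checkpoints, each holding $O((z+1)(k+z))$ points. Lemma~\ref{lem:scales} completes the proof.
\end{proof}

\section{Algorithms for Expiration Streams}\label{sec:exp}

We return to $z=0$. At time $t$, the active points are those that have arrived and satisfy $e(p)\ge t$. Breaking ties by arrival order, we may assume that expiration times are distinct.

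\begin{theorem}\label{thm:exp}
There are deterministic algorithms for $k$-center in expiration streams that report, at any time,
\begin{enumerate}
\item[(a)] a $(6+\epsilon)$-approximate solution, using $O(k^2\epsilon^{-1}\log\Delta)$ words;
\item[(b)] a $(4+\epsilon)$-approximate solution, using $(2k)^{O(k)}\epsilon^{-1}\log\Delta$ words.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:scales}, the theorem follows from the next two lemmas.

\begin{lemma}\label{lem:three}
Expiration streams admit a $3$-decider with $O(k^2)$ words.
\end{lemma}

\begin{lemma}\label{lem:two}
Expiration streams admit a $2$-decider with $O(k^2(2k+4)^{k+1})$ words.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:three}: A Stack of Buckets}

We use the attraction points and representatives of~\cite{CSS16}. As in~\cite{BCH25}, we also discard points that are close to a longer-lived point.

A \emph{bucket} is a separated set of \emph{anchors}, each with a \emph{representative}. To \emph{feed} $p$ to a bucket, look for an anchor within distance $\rho$ of $p$. If there is one, then $p$ replaces its representative provided that $p$ expires later. If there is none, then $p$ becomes a new anchor and its own representative. Thus every point fed to a bucket stays within $2\rho$ of a representative that expires no earlier.

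\paragraph{The Algorithm.}
We keep \emph{closed} buckets $R_1,\dots,R_h$ with $h\le k$, and \emph{open} buckets $O_0,\dots,O_h$. Closed buckets are never modified. The \emph{leader} $q_i$ is the representative in $R_i$ that expires last. We use the conventions $e(q_0):=\infty$ and $e(q_{h+1}):=-\infty$.

We also keep a time $\tau$. To \emph{record} a full set $F$ means to set $\tau\gets\max\{\tau,\min_{p\in F}e(p)\}$. Initially $h=0$, $O_0$ is empty and $\tau=-\infty$. Algorithm~\ref{alg:exp} gives the update.

\begin{algorithm}[ht]
\caption{Inserting a point $p$ of an expiration stream at scale $\rho$.}\label{alg:exp}
\DontPrintSemicolon
let $i$ be the number of leaders that expire after $p$\;
\uIf{$\dist(p,q_j)\le\rho$ for some $j\in[i]$}{discard $p$\;}
\uElseIf{$i=k$}{record $\{q_1,\dots,q_k,p\}$ and discard $p$\;}
\Else{
  feed $p$ to $O_i$\;
  \If{$O_i$ has $k+1$ anchors}{
    record the anchors of $O_i$, and delete $R_j$ and $O_j$ for all $j>i$\;
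    $R_{i+1}\gets O_i$, \ $h\gets i+1$, \ and let $O_i$, $O_{i+1}$ be new empty buckets\;
  }
}
\end{algorithm}

\paragraph{Invariants.}
We claim that the following hold after every update.
\begin{itemize}
\item[(J1)] The leaders are separated, and $e(q_1)>\dots>e(q_h)$.
\item[(J2)] Every point $p$ fed to the current bucket $O_i$ satisfies $e(q_{i+1})<e(p)<e(q_i)$, and is farther than $\rho$ from $q_1,\dots,q_i$.
\item[(J3)] For every point $p$ that has arrived and has $e(p)>\tau$, some bucket has a representative $r$ with $\dist(p,r)\le2\rho$ and $e(r)\ge e(p)$.
\end{itemize}
By (J1), the leaders that expire after a new point are exactly $q_1,\dots,q_i$. So feeding preserves (J2), and every recorded set is indeed full. When $O_i$ is closed we have $i<k$, so $h\le k$ is preserved. The new leader $q_{i+1}$ was fed to $O_i$, so (J2) gives (J1). The leaders $q_1,\dots,q_i$ do not change. Hence (J2) persists for $O_0,\dots,O_{i-1}$, and the other open buckets are empty.

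For (J3), charge a fed point to its bucket, and charge a point discarded because of $q_j$ to $R_j$. As long as that bucket exists, open or closed, it contains the required representative. Any other point was discarded in the case $i=k$, and satisfies $e(p)\le\tau$ from then on. It remains to consider the deletion of $R_j$ and $O_j$ for $j>i$. By (J1) and (J2), the points charged to them expire no later than the old leader $q_{i+1}$. By (J2), all anchors of $O_i$ expire after that leader. So once these anchors are recorded, all of the affected points satisfy $e(p)\le\tau$.

\paragraph{Queries.}
If $t\le\tau$, then some recorded full set is entirely active, and we reject. Otherwise let $Y$ be the set of active representatives. By (J3), $Y$ $2\rho$-covers the active points. Let $C:=\Ext(\emptyset,Y)$. If $C$ is full we reject, and otherwise we return $C$, which $3\rho$-covers the active points. Both rejections are correct by Fact~\ref{fact:full}. There are at most $2k+1$ buckets, each with at most $2(k+1)$ points. \qed

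\subsection{Proof of Lemma~\ref{lem:two}: Nested Guards}

For a separated \emph{base} $B$ with $|B|\le k+1$, we define a structure $\HH(B)$. It receives only points that expire before all points of $B$, and it is queried only while all of $B$ is active. We prove the following by downward induction on $|B|$.
\begin{quote}
$(\ast)$ A query returns a separated set of at most $k+1$ active points. This set is full, or it contains $B$ and $2\rho$-covers all active points that $\HH(B)$ has received.
\end{quote}
Then $\HH(\emptyset)$ is a $2$-decider, where a full answer means rejection.

If $B$ is full, then $\HH(B)$ ignores its input and returns $B$. Suppose $B$ is not full. The structure ignores the points within distance $\rho$ of $B$, and we call the other received points \emph{relevant}. Checkpoints are now expiration times $-\infty=s_0<s_1<\dots<s_b$. Initially $b=0$, and afterwards $s_b$ is the largest expiration time of a relevant point. Each $i\in[b]$ has a net $N_i$, a guard $G_i$ and a \emph{child} $\HH(G_i)$, subject to two invariants.
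\begin{itemize}
\item[(K1)] $N_i=\Ext(\emptyset,Y_i)\ne\emptyset$, where $Y_i$ lists the relevant points with $e(p)\ge s_i$ in arrival order.
\item[(K2)] $G_i$ is a separated subset of $B\cup Y_i$. It is full, or it properly contains $B$ and $2\rho$-covers every relevant point with $e(p)\in(s_{i-1},s_i)$ that the child has not received.
\end{itemize}
In both cases $|G_i|>|B|$, so the induction hypothesis applies to the children.

\paragraph{Updates.}
When a relevant point $p$ arrives, extend $N_i$ by $p$ for every $i\in[b]$ with $s_i<e(p)$. If $e(p)\in(s_{i-1},s_i)$ for some $i\in[b]$, pass $p$ to child $i$. This is permitted, because no point of $G_i$ expires before $s_i$. Otherwise $e(p)>s_b$, and we append the checkpoint $e(p)$ with net $\{p\}$, guard $B\cup\{p\}$ and a new child. No earlier relevant point expires after the old $s_b$, so the invariants hold.

When $b=2k+4$, we argue as in Section~\ref{sec:key}, but start the sweep from $S:=B$. If some $N_j$ with $j\ge2$ is full, take $S:=N_j$. Otherwise the sweep keeps $S$ separated and $B\subseteq S\subseteq B\cup Y_j$. While $S$ is not full it has gained at most $k$ points, so $j\ge4$. The sweep ends with $S$ full, or with $S$ $\rho$-covering $N_{j-2}$ and hence $2\rho$-covering $Y_{j-2}$. It adds at least one point, because $N_{b-2}$ is nonempty and relevant points are farther than $\rho$ from $B$.

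We delete checkpoint $j-1$ with its child, set $G_j:=S$, and replace child $j$ by a new structure $\HH(S)$. Then (K2) holds for the merged interval.

\paragraph{Queries.}
If $t>s_b$, then no relevant point is active, and we return $B$. Otherwise let $s_{i-1}<t\le s_i$, so that all points of $N_i$ and $G_i$ are active. If $N_i$ is full, return it. Otherwise return $C:=\Ext(C',N_i)$, where $C'$ is the answer of child $i$.

Suppose $C$ is not full. Then $C'$ is not full, so $G_i\subseteq C'$ by $(\ast)$. Hence $G_i$ is not full, and $B\subseteq G_i\subseteq C'\subseteq C$. Ignored points are within $\rho$ of $B$. Points of $Y_i$ are within $\rho$ of $N_i$, and thus within $2\rho$ of $C$. Any other active relevant point has $e(p)\in(s_{i-1},s_i)$. It is $2\rho$-covered by $C'$ if the child received it, and by $G_i$ otherwise. This proves $(\ast)$.

The recursion tree has depth at most $k+1$ and at most $2k+4$ children per node. Each node uses $O(k^2)$ words. \qed

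\section{Lower Bound for Sliding-Window Streams}

An algorithm \emph{names} a string when it passes the string to the oracle or includes it in an output. Some limit on guessing is needed, since an algorithm could otherwise recover all past IDs by exhaustive search. We fix a constant $\gamma\ge2$, and allow at most $Q:=\lceil w^\gamma\rceil$ distinct strings to be named during the first $2w$ updates. An algorithm that names only IDs it has received always meets this limit.

\begin{theorem}\label{thm:lb}
Let $k\ge2$ and $\alpha<4$, and let $w$ be sufficiently large. Suppose a randomized algorithm reports an $\alpha$-approximate $k$-center solution for each window of size $w$ with probability at least $1/2$. Then it uses $\Omega(w^{1/3}\log w)$ bits. This holds even when $\Delta=4$ and IDs have $O(\log w)$ bits.
\end{theorem}

Let $g:=\lfloor w^{1/3}\rfloor$, $L:=g^2$ and $M:=\lfloor g/100\rfloor-1$. The theorem follows from a distributional statement.

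\begin{lemma}\label{lem:lb}
There is a distribution over metrics, streams and query times on which every deterministic algorithm with at most $M\log_2w$ bits succeeds with probability at most $0.36$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The randomized algorithm succeeds on this distribution with probability at least $1/2$. By averaging, so does the deterministic algorithm given by some value of its random seed. By Lemma~\ref{lem:lb}, it uses more than $M\log_2w$ bits.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lb}}

\paragraph{The Points and the Stream.}
The points are $1,\dots,2w$, and point $p$ arrives at step $p$. Its ID is $(p,a_p)$, where the \emph{keys} $a_p$ are independent and uniform in $[2wQ]$. Independently, choose $x$ uniformly from $[w]$, and let $y:=x+3g$. We examine the output at step $x+w-1$, when the window is $W:=\{x,\dots,x+w-1\}$.

\paragraph{The Metric.}
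For $p\ne q$, let $d_0(p,q):=1$ if $|p-q|\le g$, and $d_0(p,q):=2$ otherwise. Let $d_1$ agree with $d_0$, except that $y$ is at distance $1$ from every $q>y$. Both are metrics, since all nonzero values are $1$ or $2$. Define
\[
\phi(p):=\begin{cases}
0 & \text{if } p=x,\\
1 & \text{if } 0<|p-x|\le g,\\
3 & \text{if } p=y \text{ or } x+L-g<p\le x+L,\\
4 & \text{if } p>x+L,\\
2 & \text{otherwise,}
\end{cases}
\]
and let $\dist(p,q):=\max\{d_1(p,q),\,|\phi(p)-\phi(q)|\}$. This is a metric, being the maximum of a metric and a pseudometric. Its nonzero values lie in $[1,4]$.

\begin{fact}\label{fact:metric}
The metric has the following properties.
\begin{enumerate}
\item[(i)] The two points $x+g$ and $y$ of $W$ $1$-cover $W$.
\item[(ii)] Every $\alpha$-approximate solution for $W$ contains a point of $[x,x+L]$.
\item[(iii)] If $p<q$ and $\dist(p,q)\ne d_0(p,q)$, then either $p\in\{x,y\}$ and $q>p+g$, or $|p-x|\le g$ and $q>x+L$.
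\end{enumerate}
\end{fact}
\begin{proof}
We first check that $d_1(p,q)=1$ implies $|\phi(p)-\phi(q)|\le1$. Suppose $0<|p-q|\le g$. If $\phi(p)=0$, then $\phi(q)=1$. If $\phi(p)=1$, then $q\le x+2g$, so $\phi(q)\le2$. If $\phi(p)=4$, then $q>x+L-g$, so $\phi(q)\ge3$. By symmetry, the only remaining case has both values in $\{2,3\}$. For a pair $(y,q)$ with $q>y$, we have $\phi(y)=3$ and $\phi(q)\ge2$.

Hence $d_1(p,q)=1$ implies $\dist(p,q)=1$. So $x+g$ $1$-covers $[x,x+2g]$, and $y$ $1$-covers all points from $x+2g$ on. This gives (i). An $\alpha$-approximate solution therefore has radius less than $4$. Since $\dist(x,q)=4$ for all $q>x+L$, we get (ii).

For (iii), $d_1$ differs from $d_0$ only on pairs $(y,q)$ with $q>y+g$. By the first paragraph, $\dist$ differs from $d_1$ only on pairs whose $\phi$-values are $\{0,3\}$, $\{0,4\}$ or $\{1,4\}$. All these pairs have the stated form.
\end{proof}

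\paragraph{The Reference Run.}
Fix a deterministic algorithm. Its \emph{reference run} is its execution on all $2w$ IDs when the oracle answers according to $d_0$. This run depends on the keys but not on $x$. The main technical lemma, proved in Section~\ref{sec:forget}, says that the run soon forgets a short random interval.

\begin{lemma}\label{lem:forget}
Let $I$ be a fixed interval of $\ell$ integers with $\max I\ge0$, and let $D\in[w]$. Let $\mathcal{E}(I,D)$ be the event that the reference run names the ID of a point of $x+I$ after step $x+\max I+D$. Then $\Pr[\mathcal{E}(I,D)]\le3\ell(M+1)/D$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
Consider the four events
\[
\mathcal{E}(\{0\},g),\qquad \mathcal{E}(\{3g\},g),\qquad \mathcal{E}([-g,g],L-g),\qquad \mathcal{E}([0,L],w-L-2).
\]
We have $M+1\le g/100$, so each of the first two has probability at most $0.03$. For the third, $\ell\le3g$ and $D\ge g^2/2$, which gives $0.18$. For the fourth, $\ell\le2g^2$ and $D\ge g^3/2$, which gives $0.12$. Thus with probability at least $0.64$ none of them occurs.

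Suppose none occurs. The oracle reveals the distance of a pair $p<q$ only from step $q$ on. By Fact~\ref{fact:metric}(iii) and the absence of the first three events, the reference run never obtains a distance on which $\dist$ and $d_0$ differ. By induction over the queries, the real run is identical to the reference run. Since the fourth event does not occur, the output at step $x+w-1$ contains no ID of a point of $[x,x+L]$. By Fact~\ref{fact:metric}(ii), the algorithm fails.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:forget}: Counting Named IDs}\label{sec:forget}

For $\sigma\ge1$, let $T_\sigma$ be the set of points $p\le\sigma$ whose true ID is named by the reference run after step $\sigma$. It is empty for $\sigma\ge2w$. The next lemma is the counting argument of~\cite{JPW25}, with longer keys so that wrong guesses can be tolerated.

\begin{lemma}\label{lem:count}
For every $\sigma$, we have $\E|T_\sigma|\le M+1$.
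\end{lemma}
\begin{proof}
Condition on the keys of the points after $\sigma$, and fix a memory state $Z$. Run the algorithm from state $Z$ on the steps after $\sigma$ with the metric $d_0$, and cut it off if it tries to name more than $Q$ distinct strings. This run depends on $a_1,\dots,a_\sigma$ only through which of the named strings are true IDs.

Reveal this information one new string at a time. Consider a new string $(p,a)$ with $p\le\sigma$. If the ID of $p$ has already been named, the string is not an ID. Otherwise $a_p$ is uniform over at least $2wQ-Q\ge wQ$ values that have not been excluded. So the string is a true ID with conditional probability at most $1/(wQ)$. The probability that this run names at least $j$ true IDs of points $p\le\sigma$ is therefore at most $\binom Qj(wQ)^{-j}\le w^{-j}$.

There are at most $w^M$ memory states, and the reference run continues from one of them. A union bound gives $\Pr[|T_\sigma|\ge j]\le w^{M-j}$. Hence $\E|T_\sigma|\le M+\sum_{i\ge1}w^{-i}\le M+1$.
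\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forget}]
Let $\sigma(x)$ be the least multiple of $D$ that is at least $x+\max I$. Since $\sigma(x)<x+\max I+D$, the event $\mathcal{E}(I,D)$ implies that $x+I$ meets $T_{\sigma(x)}$. As $x$ ranges over $[w]$, the values $\sigma(x)$ form a set $\Sigma$ of size at most $w/D+2\le3w/D$. Each point belongs to $x+I$ for at most $\ell$ values of $x$. The sets $T_\sigma$ do not depend on $x$, so Lemma~\ref{lem:count} gives
\[
\Pr[\mathcal{E}(I,D)]\le\frac{\ell}{w}\sum_{\sigma\in\Sigma}\E|T_\sigma|\le\frac{3\ell(M+1)}{D}.\qedhere
\]
\end{proof}

\end{document}
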